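\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\gd}{\mathfrak d}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title[Universal Massey products of all orders]{Universal Massey products of all orders and indefinite theta series}
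\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pasol and Polishchuk identified universal triple Massey products between line bundles on elliptic curves with Hecke's indefinite theta series. We compute universal Massey products of every order $n\ge3$ between vector bundles of distinct slopes. They are theta series of signature $(1,n-2)$, which can be nonzero for $n=4$ and always vanish for $n\ge5$. We also extend the results on triple products to all totally real fields.
\end{abstract}
\maketitle

\section*{Introduction}

Theta functions provide bases in the cohomology of line bundles on all elliptic curves at once. A Massey product is called universal if its argument has constant coefficients in these bases and the product is defined on every curve. Following the examples of \cite{P1}, Pasol and Polishchuk \cite{PP} proved that the coefficients of universal triple products between line bundles are indefinite theta series in the sense of Hecke \cite{He}, and that they span the space of such series.

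In this paper we treat products of every order $n\ge 3$ and bundles of any rank. We show that a universal product of order $n$ is a modular form of weight $(n-1)/2$. Up to its constant term, it is the volume of a hyperbolic polytope times a theta series of signature $(1,n-2)$, summed modulo an arithmetic group (Theorem \ref{thm1}). We then find exactly in which orders nonzero products exist on elliptic curves. There is a nonzero quadruple product, but all products of order $n\ge5$ vanish, and so do those quadruple products that are invariant under all homotopies (Theorem \ref{thm3}). The arguments apply equally to abelian varieties with real multiplication by a totally real field $F$. In this setting every Hecke series of a quadratic extension of $F$ with exactly one split real place is a single coefficient of a universal triple product (Theorem \ref{thm2}).

It was noted in \cite{P1} that higher Fukaya products on a torus lead to forms of signature $(1,n-2)$. The corresponding polytopes are the spaces of convex polygons of Bavard and Ghys \cite{BG}, and the series counting such polygons are mock modular by Bringmann, Kaszian and Zhou \cite{BKZ}. Funke and Kudla \cite{FK} obtain completions of series of this kind by integrating the Kudla--Millson form over a cell. Our question is what these series become under the vanishing conditions that define a Massey product. The answer agrees in spirit with a remark on univalued higher products in the introduction to \cite{P4}.

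For $n=3$ the vanishing conditions say that a certain function is odd under two reflections, and one can unfold the sum as in \cite{P2}. For larger $n$ they only say that certain theta series of smaller rank vanish, so we argue differently. We use the Hodge-theoretic $A_\infty$-structure of \cite{P3} and show that its kernel satisfies Vign\'eras' equation \cite{V}, which we read as a wave equation on hyperbolic space. The argument of \'Asgeirsson's mean value theorem (see \cite{Hel}) then replaces each Fourier coefficient by an average over large balls, and this average is computed by counting lattice points. The vanishing for $n\ge5$ comes from centering the balls on a face of codimension two.

As in \cite{PP}, the slopes of our bundles are pairwise distinct. For $F\ne\Q$ and $n\ge4$ we consider only one pattern of signatures. We do not determine which ternary theta series arise from the quadruple products that are not homotopy invariant.

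\medskip\noindent
{\it Notation.} Throughout, $F$ is a totally real field of degree $g$, with ring of integers $\OO$ and different $\gd$. Elliptic curves correspond to $F=\Q$. We embed $F$ in $\R^g$ by $a\mapsto(a^{(\nu)})$ and write $a\gg0$ for total positivity. For $z\in\C^g$ we put $\be(z)=\exp(2\pi i\sum z_\nu)$. The variable $\tau$ lies in a product of $g$ upper half-planes, $v_\nu=\operatorname{Im}\tau_\nu$, and $q^a=\be(a\tau)$. Morphisms are composed from left to right.

\section{Definitions and results}

\subsection{Indefinite theta series}\label{theta-sec}

A lattice in an $F$-vector space is a finitely generated subgroup spanning it over $\Q$. We call a function {\it periodic} if it is supported on a lattice and invariant under translations by a lattice.

\begin{defi}
A quadratic space $(V,Q)$ of dimension $d+1$ over $F$ is {\it Lorentzian} if it has signature $(1,d)$ at the first real place and is positive definite at the others.
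\end{defi}

Let $V$ be Lorentzian with $d\ge1$, and let $V_\R$ be its completion at the first place. Fix a component $\HH$ of the hyperboloid $Q=1$ in $V_\R$. It is a hyperbolic space of dimension $d$. We write $B(z,R)$ for its open balls and $\vol B_R$ for their volume. A vector $\xi\in V_\R$ with $Q(\xi)>0$ has the form $\sign(\xi)\sqrt{Q(\xi)}\,[\xi]$, where $\sign(\xi)=\pm1$ and $[\xi]\in\HH$. For a periodic function $f$ on $V$ and $N\gg0$ in $F$, consider the following measure on $\HH$ and its density:
\begin{equation}\label{density}
\om_{f,N}=\sum_{Q(\xi)=N}\sign(\xi)^df(\xi)\,\delta_{[\xi]},\qquad
a_N(f)=\lim_{R\to\infty}\frac{\om_{f,N}(B(z,R))}{\vol B_R}.
\end{equation}
The {\it indefinite theta series} of $f$ is
$$\Theta_{V,f}=\sum_{N\gg0}a_N(f)\,q^{N/2}.$$

The limit in \eqref{density} exists and does not depend on $z$. Indeed, if $V$ is an isotropic plane over $\Q$, then $\om_{f,N}$ has finite support and $a_N(f)=0$. Otherwise, let $\Gamma\subset SO(V)$ be an arithmetic subgroup preserving $f$ and $\HH$. It has finite covolume, and it has finitely many orbits on the vectors of norm $N$ in the support of $f$ (see \cite{BH}). For $z,w\in\HH$ the number of $\gamma\in\Gamma$ with $\gamma w\in B(z,R)$ is asymptotic to $\vol B_R/\vol(\Gamma\backslash\HH)$ (see \cite{LP}; for $d=1$ this is obvious). Hence
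\begin{equation}\label{orbit}
a_N(f)=\frac1{\vol(\Gamma\backslash\HH)}\sum_{\xi\in\Gamma\backslash V,\ Q(\xi)=N}\frac{\sign(\xi)^df(\xi)}{|\Gamma_\xi|}.
\end{equation}
These are measures of representation in the sense of Siegel \cite{S}. When $V$ is an anisotropic plane we call $\Theta_{V,f}$ a {\it Hecke series}. For $F=\Q$ this is Hecke's definition, up to a constant factor.

We will use two more facts. The same count gives, for a fixed $z_0\in\HH$ and all $R\ge1$,
\begin{equation}\label{bound}
|\om_{f,N}|(B(z,R))\le \mathrm{const}\cdot e^{d\dist(z,z_0)}\vol B_R.
\end{equation}
Also, \eqref{density} shows that if $S\in O(V)$ takes $\HH$ to $-\HH$, then
\begin{equation}\label{swap}
a_N(f\circ S)=(-1)^da_N(f).
\end{equation}
This applies to the reflection in any vector $u$ with $Q(u)\gg0$.

\subsection{Products on a single variety}\label{single-sec}

Let $X_\tau=\C^g/(\gd^{-1}+\OO\tau)$, with real coordinates $z=x+\tau y$ and metric $\sum|dz_\nu|^2/v_\nu$. We view $(0,*)$-forms as forms modulo the $dz_\nu$, and write them in terms of the $dy_\nu$.

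A {\it standard bundle of slope} $\la\in F$ is given by a finite-dimensional Hermitian space $W$ with unitary representations $U$ of $\gd^{-1}$ and $U'$ of $\OO$. We require that they have finite images and satisfy $U_aU'_b=\be(-\la ab)U'_bU_a$. The sections are the smooth $W$-valued functions such that
$$s(x+a,y)=U_as(x,y),\qquad s(x,y+b)=\be(-\la bx)U'_bs(x,y),$$
and the holomorphic structure on $X_\tau$ is
\begin{equation}\label{dbar}
\dbar s=\sum_\nu\bigl(\partial_{y_\nu}-\tau_\nu\partial_{x_\nu}-2\pi i\tau_\nu\la^{(\nu)}y_\nu\bigr)s\,dy_\nu .
\end{equation}
For $\la\in\OO$ the trivial representations on $W=\C$ give a line bundle $\LL(\la)$. On elliptic curves one obtains stable bundles of every rational slope.

Assume $\la\ne0$. Let $M$ be the space of functions $\alpha:F\to W$ with
$$U_a\alpha(t)=\be(-\la at)\alpha(t),\qquad \alpha(t+b)=U'_b\alpha(t).$$
It is finite-dimensional, consists of periodic functions, and does not depend on $\tau$. Fourier expansion in $x$ identifies $\mathcal S(\R^g)\otimes M$ with the space of smooth sections, compatibly with $L^2$-norms, by
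$$[\varphi,\alpha](x,y)=\sum_{t\in F}\be(-\la tx)\varphi(y-t)\alpha(t).$$
The operator $\dbar$ acts only on $\varphi$, as the sum over all places of the one-variable operators $dy\,(\partial_y-2\pi i\tau\la y)$. In one variable the harmonic forms are spanned by
\begin{equation}\label{harm}
e^{\pi i\tau\la y^2}\quad(\la>0),\qquad\qquad
e^{\pi i\tau\la y^2}\sqrt{2v|\la|}\,e^{-2\pi v|\la|y^2}dy\quad(\la<0).
\end{equation}
Let $\varphi_\la$ be the product of these forms over all places. The map $\alpha\mapsto[\varphi_\la,\alpha]$ identifies $M$ with the cohomology of our bundle, which lies in degree $\#\{\nu:\la^{(\nu)}<0\}$.

This agrees with the trivializations in \cite{PP}. Multiplication by $\exp(\pi i\tau Ny^2+2\pi irz)$ takes the bundle $\LL(N)[r,s]$ of that paper to the standard bundle with $W=\C$, $U_1=e^{2\pi ir}$ and $U_1'=e^{-2\pi is}$. The theta bases used there, and their Serre duals, become constant bases of $M$.

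Now let $\EE_0,\dots,\EE_n$ be standard bundles with pairwise distinct slopes $\la_0,\dots,\la_n$. Let $M_{ij}=\operatorname{Ext}^*(\EE_i,\EE_j)$ be the space $M$ of the standard bundle $\mathcal Hom(\EE_i,\EE_j)$. In the Dolbeault algebra $\mathcal A=\bigoplus_{i<j}\Omega^{0,*}(\mathcal Hom(\EE_i,\EE_j))$ let $p$ be the harmonic projection and put $h=\dbar^*G$, where $G$ is the Green operator. Let $I_1$ be the inclusion of harmonic forms, put $b(\alpha,\beta)=(-1)^{\deg\alpha}\alpha\beta$, and define
\begin{equation}\label{tree}
I_k=-h\sum_{0<l<k}b(I_l,I_{k-l}),\qquad m_k=p\sum_{0<l<k}b(I_l,I_{k-l})\qquad(k\ge2).
\end{equation}
By homological perturbation theory \cite{GLS,M,P3}, the maps $m_k$, of degree $2-k$, are the components of a codifferential $m$ on the bar coalgebra of $\bigoplus_{i<j}M_{ij}$. The $I_k$ define an $A_\infty$-morphism $I$ to $\mathcal A$, and there is an $A_\infty$-morphism $J$ with $J\circ I=\id$. A structure $m'$ is {\it homotopic} to $m$ if $m'=\Xi^{-1}\circ m\circ\Xi$ for a coalgebra automorphism $\Xi$ with linear part $\id$. The higher components $\Xi_k$ are arbitrary maps of degree $1-k$ on composable morphisms.

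\subsection{Universal Massey products}\label{univ-sec}

Put $\mu_{ij}=\la_j-\la_i$ and $\mu_k=\la_k-\la_{k-1}$. To our chain of bundles we attach the quadratic space
$$V=\Bigl\{\xi\in F^n:\ \sum\mu_k\xi_k=0\Bigr\},\qquad Q(\xi)=\sum\mu_k\xi_k^2.$$
It is the orthogonal complement in $F^n$ of the vector $(1,\dots,1)$, whose norm is $\mu_{0n}$. So $\sum_k\deg M_{k-1,k}-\deg M_{0n}$ is the sum of the negative indices of $V$ at all real places. The product
$$m_n:M_{01}\otimes\dots\otimes M_{n-1,n}\to M_{0n}$$
vanishes unless this sum is $n-2$.

{\it We assume from now on that $V$ is Lorentzian}, and put $d=n-2$. If $F=\Q$, or if $n=3$ and the places are suitably numbered, this is the only case in which $m_n$ can be nonzero.

A {\it diagonal} is a pair $(i,j)$ with $0\le i<j\le n$ and $2\le j-i\le n-1$. It gives an orthogonal decomposition $V=V_{ij}\oplus V^{ij}$, where
$$V_{ij}=\{\xi\in V:\ \xi_k=0\text{ unless }i<k\le j\},\qquad V^{ij}=\{\xi\in V:\ \xi_{i+1}=\dots=\xi_j\}.$$
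These are the spaces attached to the chains $(\EE_i,\dots,\EE_j)$ and $(\EE_0,\dots,\EE_i,\EE_j,\dots,\EE_n)$. One of them is Lorentzian, and we denote it by $V'$. The other one, $V''$, is negative definite at the first place, so the product for its chain vanishes. For linear maps
$$\phi:M_{i,i+1}\otimes\dots\otimes M_{j-1,j}\to M_{ij},\qquad
\psi:M_{01}\otimes\dots\otimes M_{ij}\otimes\dots\otimes M_{n-1,n}\to M_{0n}$$
we write $\psi\circ_{ij}\phi=\psi\circ(\id\otimes\phi\otimes\id)$.

\begin{defi}
A tensor $\bc\in M_{01}\otimes\dots\otimes M_{n-1,n}\otimes M_{0n}^*$, independent of $\tau$, is a {\it universal Massey system of order} $n$ if
\begin{equation}\label{massey}
\lan\psi\circ_{ij}m_{j-i},\bc\ran=0,\qquad \lan m_{n-j+i+1}\circ_{ij}\phi,\bc\ran=0
\end{equation}
for all $\tau$, all diagonals and all $\phi$, $\psi$. Its {\it universal Massey product} is the function $MP(\bc)(\tau)=\lan m_n,\bc\ran$. The system is {\it strict} if, for every $\tau$, one has $\lan m'_n,\bc\ran=\lan m_n,\bc\ran$ for all $m'$ homotopic to $m$.
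\end{defi}

The first condition in \eqref{massey} says that the lower products vanish on the argument. The second says that the covector kills the indeterminacy. Together they mean that $\lan m_n,\bc\ran$ is unchanged to first order by homotopies, so they are necessary for homotopy invariance. For $n=3$ the difference $m_3'-m_3$ is linear in $\Xi_2$, and every system is strict. In the situation of \cite{PP} the second condition is empty. The coefficients studied there are, up to sign, the functions $MP(\bc_0\otimes e^*)$, where $\bc_0$ is a universal Massey system in their sense and $e^*$ is a basis covector.

For $\xi\in V$ define $T_\xi:M_{01}\otimes\dots\otimes M_{n-1,n}\to M_{0n}$ by
$$T_\xi(\alpha_1,\dots,\alpha_n)(t)=\alpha_1(t+\xi_1)\cdots\alpha_n(t+\xi_n).$$
Then $f_\bc(\xi)=\lan T_\xi,\bc\ran$ is a periodic function on $V$. Using the same notation for shorter chains, we have
\begin{equation}\label{compose}
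T_{\xi+\eta}=T_\xi\circ_{ij}T_\eta\qquad(\xi\in V^{ij},\ \eta\in V_{ij}).
\end{equation}

\subsection{Formulation of the results}\label{results-sec}

We first describe the polytope, working at the first real place. Put $\mu_0=\la_0-\la_n$ and $\xi_0=0$, and read indices modulo $n+1$. Since $V_\R$ has signature $(1,d)$, exactly two of the numbers $\mu_0,\dots,\mu_n$ are positive. Call them $\mu_s$ and $\mu_{s'}$, with $1\le s<s'\le n+1$. Let $C\subset V_\R$ be the cone on which $\xi_k$ increases along both cyclic arcs from $s$ to $s'$:
$$\xi_s<\xi_{s+1}<\dots<\xi_{s'},\qquad \xi_s<\xi_{s-1}<\dots<\xi_{s'}.$$
For $\xi\in V_\R$ consider the affine functions
\begin{equation}\label{lines}
\ell_0(y)=\la_0y,\qquad \ell_k(y)=\ell_{k-1}(y)+\mu_k(y-\xi_k)\quad(1\le k\le n).
\end{equation}
Then $\xi\in C$ exactly when their graphs, in this order, bound a convex polygon with upper sides $\ell_s,\dots,\ell_{s'-1}$. Such polygons exist: take one circumscribed about a circle. The height of the vertical section at $y$ has second derivative $\sum_{k=0}^n\mu_k\delta_{\xi_k}$. Integrating against $y^2$ shows that $Q(\xi)$ is twice the area. We choose $\HH$ to meet $C$ and put $P=C\cap\HH$. This is the polytope of \cite{BG}. It is bounded because no two sides are parallel.

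\begin{thm}\label{thm1}
Let $\bc$ be a universal Massey system of order $n\ge3$. Then $MP(\bc)$ is a holomorphic modular form of parallel weight $(n-1)/2$ for a congruence subgroup of $SL_2(F)$, and
$$MP(\bc)=a_0\pm\vol(P)\cdot\Theta_{V,f_\bc}.$$
The sign depends only on the slopes, and $a_0$ is a constant which is zero for odd $n$. In particular, every nonzero universal triple Massey product is a Hecke series.
\end{thm}

For the line bundles $\LL(\la)$ we denote by $\ev_t\in M^*$ the evaluation at $t$. These covectors are dual to the theta basis.

\begin{thm}\label{thm2}
Every Hecke series over $F$ equals $MP(\bc_0\otimes\ev_0)$ for some universal Massey system $\bc_0\otimes\ev_0$ of order $3$ attached to line bundles $\LL(\la_0),\dots,\LL(\la_3)$, with $m_3$ of type $H^0\otimes H^1\otimes H^0\to H^0$.
\end{thm}

For $F=\Q$, $n=3$ and line bundles, these two statements recover the main results of \cite{PP}, with one coefficient in place of the sum of all coefficients.

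\begin{thm}\label{thm3}
{\rm(i)} Every universal Massey product of order $n\ge5$ is zero.

{\rm(ii)} The product of every strict universal Massey system of order $4$ is zero.

{\rm(iii)} For a suitable integer $k>0$, the line bundles $\LL(0)$, $\LL(3k)$, $\LL(k)$, $\LL(4k)$, $\LL(2k)$ on elliptic curves have a nonzero universal Massey product of order $4$.
\end{thm}

Thus, on elliptic curves nonzero universal products of order $n\ge3$ exist exactly for $n=3$ and $n=4$. The strict products of all orders $n\ge3$ together span exactly the space of Hecke series.

\subsection{Holomorphy of Massey products}

The maps $m_k$ are smooth in $\tau$, but in general they are not holomorphic.

\begin{lem}\label{hol-lem}
For a universal Massey system $\bc$ the function $MP(\bc)$ is holomorphic.
\end{lem}

\begin{proof}
The graded algebra $\mathcal A$ does not depend on $\tau$, and the differential \eqref{dbar} is holomorphic in $\tau$. Let $m_{\mathcal A}$ be the codifferential of its bar coalgebra, and let a dot denote $\partial/\partial\overline\tau_\nu$. Differentiate $I\circ m=m_{\mathcal A}\circ I$ and apply $J$. We get
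$$\dot m=m\circ\phi-\phi\circ m,\qquad\text{where }\phi=J\circ\dot I.$$
Since $J\circ I=\id$, the map $\phi$ is a coderivation.

Its linear part $p\dot I_1$ vanishes. Indeed, the first form in \eqref{harm} is holomorphic in $\tau$. The second is $e^{\pi i\tau\la y^2}\rho$ with $\int\rho=1$, and $e^{\pi i\tau\la y^2}\dot\rho$ is exact because $\int\dot\rho=0$. Since also $m_1=0$, the map $\dot m_n$ is a sum over diagonals of terms $\pm m_{n-j+i+1}\circ_{ij}\phi_{j-i}$ and $\pm\phi_{n-j+i+1}\circ_{ij}m_{j-i}$. By \eqref{massey} all of them pair to zero with $\bc$.
\end{proof}

\section{Calculations}

We first write $m_n$ as a theta series. No condition on $\bc$ is needed for this, and we allow $n=2$ in sections \ref{kernel-sec} and \ref{polygon-sec}.

\subsection{The kernel of the product}\label{kernel-sec}

In the next definition all slopes are taken at the first place. Suppose that we are given a probability measure $\rho_{ij}$ on $\R$ for each $i<j$. We attach to the pair $(i,j)$ a generator and two operators on functions $\psi$ and $1$-forms $\beta$ on the line:
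\begin{equation}\label{local}
\begin{aligned}
\mu_{ij}>0:&\quad\text{generator }1,&p\psi&=\textstyle\int\psi\rho_{ij},&h\beta(y)&=\textstyle\int\bigl(\int_w^y\beta\bigr)\rho_{ij}(dw);\\
\mu_{ij}<0:&\quad\text{generator }\rho_{ij},&p\beta&=\textstyle\int\beta,&h\beta(y)&=\textstyle\int_{-\infty}^y\bigl(\beta-\rho_{ij}\int\beta\bigr).
\end{aligned}
\end{equation}
In the remaining degrees $p$ and $h$ are zero. Apply \eqref{tree} to the generators of the pairs $(0,1),\dots,(n-1,n)$, using the operators of the pair $(i,j)$ on expressions in the inputs numbered $i+1,\dots,j$. The result is a number $\chi(\rho)$.

For $\xi\in V_\R$ put $\xi_{ij}=\mu_{ij}^{-1}\sum_{i<k\le j}\mu_k\xi_k$, so that $\ell_j(y)-\ell_i(y)=\mu_{ij}(y-\xi_{ij})$. Let $\Phi(\xi)$ be the value of $\chi$ for the measures
$$\rho_{ij}=\sqrt{2|\mu_{ij}|}\,\exp\bigl(-2\pi|\mu_{ij}|(y-\xi_{ij})^2\bigr)dy.$$
For $n=2$ we have $\Phi=\pm1$.

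\begin{lem}\label{kernel-lem}
With a sign depending only on the slopes,
$$m_n=\pm\sum_{\xi\in V}\Phi(\sqrt{v_1}\,\xi)\,q^{Q(\xi)/2}\,T_\xi.$$
\end{lem}

\begin{proof}
For a Schwartz function $\Psi$ of $n$ variables in $\R^g$ we have
\begin{multline*}
\sum_{t_1,\dots,t_n\in F}\be\Bigl(-x\sum\mu_kt_k\Bigr)\Psi(y-t_1,\dots,y-t_n)\,\alpha_1(t_1)\cdots\alpha_n(t_n)\\
=\sum_{\xi\in V}\bigl[\Psi(y-\xi_1,\dots,y-\xi_n),\,T_\xi(\alpha_1,\dots,\alpha_n)\bigr],
\end{multline*}
and similarly for forms and for subchains. The left side shows that products of such sections correspond to tensor products of the functions $\Psi$. The right side shows that $h$ and $p$ act on the variable $y$, with $\xi$ fixed. Hence $m_n=\sum K_\tau(\xi)T_\xi$, where $K_\tau(\xi)$ is obtained by applying \eqref{tree} to the forms $\varphi_{\mu_k}(y-\xi_k)$, with the operators of the pair $(i,j)$ centered at $\xi_{ij}$.

Let $g=1$. Divide the forms belonging to the pair $(i,j)$ by
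$$\exp\Bigl(\pi i\tau\sum_{i<k\le j}\mu_k(y-\xi_k)^2\Bigr)=\mathrm{const}\cdot\exp\bigl(\pi i\tau\mu_{ij}(y-\xi_{ij})^2\bigr).$$
The constant is $1$ for $j=i+1$ and $q^{Q(\xi)/2}$ for $(i,j)=(0,n)$. This division respects products and turns $\dbar$ into the de Rham differential. The harmonic forms, the orthogonal projection and $h$ become those of \eqref{local}, with $\rho_{ij}$ proportional to $\exp(-2\pi v|\mu_{ij}|(y-\xi_{ij})^2)dy$. Rescaling $y$ gives $K_\tau(\xi)=\Phi(\sqrt v\,\xi)q^{Q(\xi)/2}$.

For general $g$ write $\dbar=\dbar_1+\dbar'$, where $\dbar'$ comes from the places $\nu\ge2$. At these places $V$ is positive definite, so the output has the same degree in $dy_\nu$ as all the inputs together. We may therefore replace $h$ by $\dbar_1^*G$. This operator anticommutes with $\dbar'$, the inputs are $\dbar'$-closed, and $p$ kills $\dbar'$-exact forms. So \eqref{tree} can be evaluated in $\dbar'$-cohomology.

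This cohomology is the tensor product of the one-variable algebra at the first place with the cohomology algebras at the other places. The operator $\dbar_1^*G$ acts on it as the one-variable $h$, since every class has a representative harmonic in $y_2,\dots,y_g$. At a place $\nu\ge2$ the product of the generators is $\exp(\pi i\tau_\nu Q(\xi)^{(\nu)})$ times the generator. This gives the formula, up to an overall Koszul sign.
\end{proof}

Let $\Delta_Q$ be the Laplacian of the form $Q$ on $V_\R$, let $E$ be the Euler vector field, and fix a Euclidean norm $|\cdot|$ on $V_\R$.

\begin{lem}\label{Phi-lem}
{\rm(a)} $\Phi(-\xi)=(-1)^d\Phi(\xi)$.

{\rm(b)} $K=\Phi e^{-\pi Q}$ is a Schwartz function, and $K(\xi)=O(e^{-\epsilon|\xi|^2})$ for some $\epsilon>0$.

{\rm(c)} $(\pi Q-\Delta_Q/4\pi)K=\frac{n-1}2K$. Equivalently, $\Delta_Q\Phi=4\pi E\Phi$.
\end{lem}

\begin{proof}
We work in one variable with $\tau=i$, so that $K=K_i$.

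(a) Pull-back by $y\mapsto-y$ carries the data for $\xi$ to the data for $-\xi$, except that it changes the sign of the generator and of $p$ whenever $\mu_{ij}<0$. The number of inputs of degree $1$ exceeds the degree of the output by $d$.

(b) The function $K$ is obtained from a Gaussian on $\R^n$ by applying operators $h$, and finally $p$, each in one variable of some linear coordinate system. The operator $h$ is a weighted shift with bounded weights on Hermite functions, so it preserves Schwartz functions. For a Gaussian $\rho$ centered at $0$ we have $\int_{|w|}^\infty\rho\le e^{-2\pi|\mu|w^2}$. With \eqref{local} this shows that, before the division by $e^{-\pi\mu y^2}$, the kernel of $h$ satisfies
$$|h(y,w)|\le\exp\bigl(-\pi|\mu|\,|y^2-w^2|\bigr).$$
Hence $h$ takes a function bounded by $e^{-\epsilon w^2}$ to a function that is $O(e^{-\epsilon'y^2})$, where $\epsilon'=\min(\epsilon/2,\pi|\mu|)$. Finally, $p$ is integration against a Gaussian.

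(c) For a nondegenerate real quadratic form $Q$ put $H_Q=\pi Q-\Delta_Q/4\pi$. This operator is additive under orthogonal sums. For the form $\mu y^2$ one has
$$[H,\partial_y+2\pi\mu y]=-(\partial_y+2\pi\mu y).$$
So the symmetric operator $H+\deg$ commutes with $\dbar$, and therefore with $h$ and with the harmonic projection. It has eigenvalue $1/2$ on both forms \eqref{harm}. For $\eta\in V_{ij}$ we have $\sum_{i<k\le j}\mu_k(y-\eta_k)^2=\mu_{ij}y^2+Q(\eta)$, so each $h$ and $p$ acts on an orthogonal summand of $\sum\mu_ky_k^2$. By induction, the form representing $I_k$ has eigenvalue $k/2$, and $K(\xi)\varphi_{\mu_{0n}}(y)$ has eigenvalue $n/2$. This proves the first equation. The second follows on expanding $\Delta_Q(\Phi e^{-\pi Q})$, since $\dim V=n-1$.
\end{proof}

\subsection{Connection with polygons}\label{polygon-sec}

The next lemma is an elementary case of the passage from de Rham products to Fukaya products (compare \cite{KS}).

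\begin{lem}\label{volume-lem}
The function $\Phi$ is bounded. There is a sign $\varepsilon$ such that $\Phi(t\xi)$ tends to $\varepsilon\,(1_C+(-1)^d1_{-C})(\xi)$ as $t\to+\infty$, for almost all $\xi$. Moreover,
\begin{equation}\label{volume}
\lim_{t\to+\infty}\int_\HH\Phi(tz)\,dz=\varepsilon\vol(P).
\end{equation}
\end{lem}

\begin{proof}
Each term of $\chi(\rho)$ involves each $\rho_{ij}$ at most once. So $\Phi(\xi)$ is the mean value of $\chi$ on Dirac measures at independent Gaussian points $w_{ij}$ with means $\xi_{ij}$. For distinct $w_{ij}$ this value depends only on their order. Hence $\Phi$ is bounded. For almost all $\xi$ the $\xi_{ij}$ are distinct, and then $\Phi(t\xi)$ tends to the value of $\chi$ for $\rho_{ij}=\delta_{\xi_{ij}}$. We now compute this value.

By \eqref{local}, if $\ell_j(u)>\ell_i(u)$, then the operator $h$ of the pair $(i,j)$ sends $\delta_u$ to the indicator of $\{y>u:\ell_j(y)>\ell_i(y)\}$. If $\ell_j(u)<\ell_i(u)$, it sends $\delta_u$ to minus the indicator of $\{y<u:\ell_j(y)<\ell_i(y)\}$.

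Let $I_{ij}$ be the value of $I_{j-i}$ on the inputs numbered $i+1,\dots,j$. For degree reasons it vanishes unless $j=i+1$ or exactly one of $\mu_{i+1},\dots,\mu_j$ is positive. Suppose that exactly one, $\mu_r$, is positive. Let $Z^+_{ij}(y)$ be the indicator of the conditions
\begin{equation}\label{chains}
\xi_r<\xi_{r+1}<\dots<\xi_j<y,\qquad \xi_r<\xi_{r-1}<\dots<\xi_{i+1}<y,\qquad \ell_j(y)>\ell_i(y),
\end{equation}
and let $Z^-_{ij}(y)$ be the indicator of the opposite inequalities. We claim that
\begin{equation}\label{step}
I_{ij}=(-1)^{j-r}\bigl(Z^+_{ij}+(-1)^{j-i-1}Z^-_{ij}\bigr).
\end{equation}
For $j=i+1$ both sides equal $1$ away from $\xi_r$. Otherwise
$$I_{ij}=-h\bigl(I_{i,j-1}(\xi_j)\,\delta_{\xi_j}-I_{i+1,j}(\xi_{i+1})\,\delta_{\xi_{i+1}}\bigr),$$
where the first term is absent if $r=j$ and the second if $r=i+1$. By induction, the terms $Z^+$ contribute
$$(-1)^{j-r}h\bigl(Z^+_{i,j-1}(\xi_j)\,\delta_{\xi_j}+Z^+_{i+1,j}(\xi_{i+1})\,\delta_{\xi_{i+1}}\bigr).$$
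Put $u=\max(\xi_j,\xi_{i+1})$. The measure in parentheses is $\delta_u$ if the $\xi_k$ are ordered as in \eqref{chains} and $\ell_j(u)>\ell_i(u)$, and it is zero otherwise. When the $\xi_k$ are so ordered, the difference between the broken lines $\ell_r,\dots,\ell_j$ and $\ell_{r-1},\dots,\ell_i$ is concave on $[\xi_r,\infty)$ and vanishes at $\xi_r$. If it is negative at $u$, it stays negative beyond $u$. So in all cases the contribution is $(-1)^{j-r}Z^+_{ij}$. The terms $Z^-$ are treated in the same way, with an extra sign from $h$. This proves \eqref{step}.

If $s'=n+1$, then $\mu_{0n}<0$ and $\chi=I_{0,n-1}(\xi_n)-I_{1,n}(\xi_1)$, with the same convention on absent terms. The condition $\ell_n(u)>\ell_0(u)$ now means $u<0$. Hence $\chi=(-1)^{n-1-s}(1_C+(-1)^n1_{-C})$.

If $s'\le n$, then $\chi=\sum_{s\le l<s'}I_{0l}(0)I_{ln}(0)$. Since $\ell_0(0)=\ell_n(0)$, the products $Z^+Z^+$ and $Z^-Z^-$ vanish, and
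$$\chi=(-1)^{s+s'+1}\sum_{s\le l<s'}\bigl(Z^+_{0l}(0)Z^-_{ln}(0)+(-1)^nZ^-_{0l}(0)Z^+_{ln}(0)\bigr).$$
The first product is the indicator of the part of $C$ where $\xi_l<0<\xi_{l+1}$. Here the inequality $\ell_l(0)>\ell_0(0)$ is automatic, by convexity of the polygon. The second product is the indicator of the opposite set. Summing over $l$ gives the required limit.

Finally, Lemma \ref{Phi-lem}(b) gives $|\Phi(tz)|\le\mathrm{const}\cdot\exp(-t^2(\epsilon|z|^2-\pi))$ on $\HH$. Together with the boundedness of $\Phi$ this gives an integrable majorant for $t\ge1$, and \eqref{volume} follows.
\end{proof}

\subsection{A mean value property}

Let $n\ge3$. For $\sigma\in\R$ and $z\in\HH$ put $\Phi_\sigma(z)=\Phi(e^\sigma z)$. By Lemma \ref{Phi-lem}(b), this function and its derivatives decay faster than any exponential of $\dist(z,z_0)$, locally uniformly in $\sigma$. Together with \eqref{bound}, this justifies the differentiations and limits under the integral sign below.

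\begin{lem}\label{mean-lem}
Let $\om=\om_{f,N}$, and suppose that $\int\Phi_\sigma\,d\om=a$ does not depend on $\sigma$. Then for all $\sigma$ and $R$
$$\int_\HH\Phi_\sigma(z)\,\om(B(z,R))\,dz=a\vol B_R.$$
\end{lem}

\begin{proof}
In the coordinates $\xi=e^\sigma z$ we have $\Delta_Q=e^{-2\sigma}(\partial_\sigma^2+(d-1)\partial_\sigma-\Delta_\HH)$. So Lemma \ref{Phi-lem}(c) reads
$$\Delta_\HH\Phi_\sigma=\partial_\sigma^2\Phi_\sigma+\beta(\sigma)\partial_\sigma\Phi_\sigma,\qquad\beta(\sigma)=d-1-4\pi e^{2\sigma}.$$
Let $A_r$ be the operator of averaging over spheres of radius $r$. It satisfies Darboux's equation $(\partial_r^2+(d-1)\coth r\,\partial_r)A_r=A_r\Delta_\HH$ (see \cite{Hel}). Hence $u(\sigma,r)=\int A_r\Phi_\sigma\,d\om$ satisfies
$$u_{rr}+(d-1)\coth r\cdot u_r=u_{\sigma\sigma}+\beta u_\sigma,\qquad u(\sigma,0)=a,\quad u_r(\sigma,0)=0.$$
Fix $\sigma_0$ and $r_0>0$, and for $0\le r\le r_0$ put
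$$Y(r)=\int_{|\sigma-\sigma_0|\le r_0-r}\bigl(|u_r|^2+|u_\sigma|^2\bigr)d\sigma.$$
Differentiate and use the equation. The boundary terms are nonpositive because $2|u_ru_\sigma|\le|u_r|^2+|u_\sigma|^2$, and the term containing $\coth r$ is nonpositive as well. Thus $Y'\le Y\max|\beta|$, the maximum being taken over $|\sigma-\sigma_0|\le r_0$. Since $Y(0)=0$, we get $Y=0$. So $u=a$ identically. It remains to multiply by the area of the sphere of radius $r$ and to integrate over $0<r<R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Put $f=f_\bc$. By Lemma \ref{kernel-lem},
$$\pm MP(\bc)=\sum_{N\in F}\theta_N\,q^{N/2},\qquad\theta_N=\sum_{Q(\xi)=N}f(\xi)\Phi(\sqrt{v_1}\,\xi).$$
We use the following standard consequence of \cite{W}, which for $F=\Q$ is the theorem of \cite{V}. Let $\varphi$ be a Schwartz function on $V\otimes_\Q\R$ which at every place is an eigenfunction of $\pi Q-\Delta_Q/4\pi$ with eigenvalue $\frac12\dim V$. Then $\sum f(\xi)\varphi(\sqrt v\,\xi)\be(Q(\xi)\operatorname{Re}\tau/2)$ transforms with parallel weight $\frac12\dim V$ under a congruence subgroup, and has moderate growth at the cusps. Take $\varphi$ to be $K$ at the first place and $e^{-\pi Q}$ at the others. By Lemmas \ref{Phi-lem} and \ref{hol-lem}, $MP(\bc)$ is a holomorphic modular form of weight $(n-1)/2$.

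Holomorphy means that no $\theta_N$ depends on $v_1$. If $N^{(1)}\le0$, let $v_1\to\infty$ and use Lemma \ref{Phi-lem}(b). We get $\theta_N=0$ for $N\ne0$, and $\theta_0=f(0)\Phi(0)$. The latter vanishes for odd $n$ by Lemma \ref{Phi-lem}(a).

All other values of $Q$ are totally positive. For $N\gg0$, Lemma \ref{Phi-lem}(a) gives $\theta_N=\int\Phi_\sigma\,d\om_{f,N}$ with $e^{2\sigma}=v_1N^{(1)}$. So Lemma \ref{mean-lem} applies with $a=\theta_N$. Dividing by $\vol B_R$ and letting $R\to\infty$, we obtain
$$\theta_N=a_N(f)\int_\HH\Phi_\sigma(z)\,dz.$$
Now let $\sigma\to\infty$. By \eqref{volume}, $\theta_N=\varepsilon\vol(P)a_N(f)$. \qed

\subsection{Proof of Theorem \ref{thm2}}

We first construct Massey systems from symmetric functions. The rescaling of the degrees follows \cite{PP}.

\begin{lem}\label{real-lem}
Let $\la_0,\dots,\la_n\in F$ be distinct, with $V$ Lorentzian. Let $f$ be a periodic function on $V$ such that for every diagonal
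\begin{equation}\label{parity}
f(-\xi'+\xi'')=(-1)^{\dim V'}f(\xi'+\xi'')\qquad(\xi'\in V',\ \xi''\in V'').
\end{equation}
Then for every sufficiently divisible integer $l>0$ the bundles $\LL(l^2\la_i)$ have a universal Massey system $\bc$ with $f_\bc(\xi)=f(l\xi)$. If $V'=V_{ij}$ for all diagonals, then $\bc$ can be chosen of the form $\bc_0\otimes\ev_0$.
\end{lem}

Multiplication by $l$ is an isometry from $(V,l^2Q)$ to $(V,Q)$, so the theta series of this $f_\bc$ is $\Theta_{V,f}$.

\begin{proof}
For each diagonal choose a complement $Z$ to $V'$ in $F^n$ as follows. If $V'=V_{ij}$, it consists of the vectors whose coordinates numbered $i+1,\dots,j$ are equal. If $V'=V^{ij}$, it consists of the vectors supported on these coordinates. In both cases $Z\cap V=V''$. Let $\Lambda\subset V$ be a lattice containing $V\cap\OO^n$ and the projections of $\OO^n$ to all the spaces $V'$ along $Z$. These objects do not change when the slopes are rescaled.

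Suppose that $f$ is supported in $l_0^{-1}\OO^n$, and put $D=ll_0$. For sufficiently divisible $l$ the function $f(l\xi)$ is $\Lambda$-periodic and supported in $D^{-1}\OO^n$, and $l^2\la_i\in D\OO$. We rename this function $f$ and these slopes $\la_i$.

The space $M_{ij}$ has a basis $(e_t)$, where $t\in\mu_{ij}^{-1}\OO/\OO$ and $e_t$ is the indicator of $t+\OO$. Put
$$\bc=\sum_{t\in D^{-1}\OO/\OO}\bc_t\otimes\ev_t,\qquad
\bc_t=\sum_{\xi\in V/(V\cap\OO^n)}f(\xi)\,e_{t+\xi_1}\otimes\dots\otimes e_{t+\xi_n}.$$
Then $\lan T_\xi,\bc_t\otimes\ev_t\ran=f(\xi)$, so $f_\bc=D^gf$. We check \eqref{massey}, where we may take $\phi$ and $\psi$ to be matrix units. Let $\xi'\in V'$.

Suppose that $V'=V_{ij}$. Let $\psi$ evaluate its arguments at $t_1,\dots,t_i,t',t_{j+1},\dots,t_n$ and multiply the result by $e_{t_0}$. Put $t_k=t'$ for $i<k\le j$, and $\zeta=(t_k-t_0)_k\in Z$. The term $(t,\xi)$ of $\bc$ contributes $f(\xi)$ to $\lan\psi\circ_{ij}T_{\xi'},\bc\ran$ exactly when $t\equiv t_0$ and $\xi\equiv\xi'+\zeta\bmod\OO^n$.

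Suppose that $V'=V^{ij}$. Let $\phi$ evaluate its arguments at $t_{i+1},\dots,t_j$ and multiply the result by $e_{t'}$. Let $\zeta\in Z$ have coordinates $t_k-t'$ for $i<k\le j$. The term $(t,\xi)$ contributes $f(\xi)$ to $\lan T_{\xi'}\circ_{ij}\phi,\bc\ran$ exactly when $t\equiv t_j-\xi_j$ and $\xi\equiv\xi'+\zeta\bmod\OO^n$. On the support of $f$, this $t$ lies in $D^{-1}\OO$ if and only if $t_j$ does.

In both cases the pairing either vanishes for all $\xi'$, or equals $f(\xi'+\zeta+b)$ for a fixed $b\in\OO^n$ with $\zeta+b\in V$. The $V'$-component of $\zeta+b$ is the projection of $b$ along $Z$, so it lies in $\Lambda$. The pairing is therefore $f(\xi'+\xi'')$ for a fixed $\xi''\in V''$. By \eqref{parity} and Lemma \ref{Phi-lem}(a), its product with the kernel attached to $V'$ is odd in $\xi'$. So Lemma \ref{kernel-lem} gives \eqref{massey}, and $D^{-g}\bc$ is the required system. In the first case the argument applies to each $\bc_t\otimes\ev_t$ separately, which proves the last assertion.
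\end{proof}

Now let $\Theta_{V,f_0}$ be a Hecke series. We begin as in \cite{P2}. Choose $\gamma\ne1$ in $SO(V)$ preserving $f_0$ and $\HH$. Let $S_1$ be the reflection in a vector $u_1$ with $Q(u_1)\gg0$. Then $S_2=\gamma\circ S_1$ has determinant $-1$ and takes $\HH$ to $-\HH$. So it is the reflection in a vector $u_2\notin Fu_1$ with $Q(u_2)\gg0$. Since $S_1$ conjugates $\gamma$ to $\gamma^{-1}$, the function $f=\frac12(f_0-f_0\circ S_1)$ satisfies
$$f\circ S_1=f\circ S_2=-f.$$
By \eqref{swap}, $\Theta_{V,f}=\Theta_{V,f_0}$.

Write $Q(xu_1+yu_2)=ax^2+2bxy+cy^2$. We have $b^2>ac$ at the first place, so $b\ne0$, and $b^2<ac$ at the other places. Choose $t\in F$ with $tb>0$ at the first place, and with $tb<0$ and $|b|/c<|t|<a/|b|$ at the others. After replacing $u_2$ by $tu_2$, the elements $a+b$ and $c+b$ are totally positive, and $b$ is positive at the first place only. Put
$$\mu_1=\frac1{a+b},\qquad\mu_2=-\frac1b,\qquad\mu_3=\frac1{c+b}.$$
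Then
$$\mu_1+\mu_2=a\mu_1\mu_2,\quad\mu_2+\mu_3=c\mu_2\mu_3,\quad\mu_1+\mu_2+\mu_3=(ac-b^2)\mu_1\mu_2\mu_3\gg0.$$
So the slopes $\la_k=\mu_1+\dots+\mu_k$ are distinct, and the degrees are as required. In the quadratic space of this chain, the lines $V_{02}$ and $V_{13}$ are spanned by $(\mu_1^{-1},-\mu_2^{-1},0)$ and $(0,\mu_2^{-1},-\mu_3^{-1})$. These vectors have the same Gram matrix as $u_1$ and $u_2$. Thus the space is identified with $V$, we have $V'=V_{ij}$ for both diagonals, and $f$ satisfies \eqref{parity}. By Lemma \ref{real-lem} and Theorem \ref{thm1} there is a system $\bc_0\otimes\ev_0$ with product $\pm\vol(P)\Theta_{V,f_0}$. It remains to rescale $\bc_0$. \qed

\subsection{Proof of Theorem \ref{thm3}}

Let $\bc$ be a universal Massey system and put $f=f_\bc$. Fix a diagonal, and let $\Phi'$ be the function $\Phi$ of the chain corresponding to $V'$. Take $\phi$ or $\psi$ in \eqref{massey} to be $T_\eta$ with $\eta\in V''$. By \eqref{compose} and Lemma \ref{kernel-lem},
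\begin{equation}\label{slice}
\sum_{\xi'\in V'}f(\xi'+\eta)\,\Phi'(\sqrt{v_1}\,\xi')\,q^{Q(\xi')/2}=0\qquad\text{for all }\eta\in V''.
\end{equation}
A constant modular form of positive weight is zero. So, by Theorem \ref{thm1}, for (i) and (ii) it is enough to show that $a_N(f)=0$ for all $N\gg0$.

\medskip
(i) There is a diagonal with $\dim V''=2$. Indeed, for $n=5$ both $V_{03}$ and $V^{03}$ are planes. For $n\ge6$ the planes $V_{03}$ and $V_{36}$ are orthogonal, so at most one of them is Lorentzian. Fix such a diagonal. Then $\HH'=\HH\cap V'_\R$ has dimension $d-2\ge1$. We denote its balls by $B'(z,R)$.

Put $f_\eta(\xi')=f(\xi'+\eta)$. By \eqref{slice}, Lemma \ref{mean-lem} applies on $\HH'$ with $a=0$. Hence
\begin{equation}\label{slice-ball}
\int_{\HH'}\Phi'_\sigma(z)\,\om_{f_\eta,N'}(B'(z,R'))\,dz=0
\end{equation}
for all $\eta$, $\sigma$, $R'$ and $N'\gg0$.

Let $\xi=\xi'+\eta$ have norm $N\gg0$. Then $N'=N-Q(\eta)=Q(\xi')$ is totally positive. The vectors $\xi$ and $\xi'$ have the same scalar product with any $z\in\HH'$. So $\sign(\xi)=\sign(\xi')$, and at the first place
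$$\sqrt N\cosh\dist(z,[\xi])=\sqrt{N'}\cosh\dist(z,[\xi']).$$
Since $d$ and $d-2$ have the same parity, it follows that for $z\in\HH'$
$$\om_{f,N}(B(z,R))=\sum_\eta\om_{f_\eta,N'}(B'(z,R_\eta)),\qquad\cosh R_\eta=\sqrt{N/N'}\cosh R.$$
Here $\eta$ runs over the elements of $V''$ with $f_\eta\ne0$, $N'\gg0$ and $N'^{(1)}<N^{(1)}\cosh^2R$. They lie in a lattice and are bounded at every place, so there are finitely many. Neither this set nor the radii $R_\eta$ depend on $z$. Therefore \eqref{slice-ball} gives
$$\int_{\HH'}\Phi'_\sigma(z)\,\om_{f,N}(B(z,R))\,dz=0.$$
Divide by $\vol B_R$ and let $R\to\infty$, using \eqref{bound}. We get $a_N(f)\int_{\HH'}\Phi'_\sigma(z)\,dz=0$. By \eqref{volume} and Lemma \ref{Phi-lem}(a), the last integral is nonzero for large $\sigma$. Hence $a_N(f)=0$.

\medskip
(ii) We have an orthogonal sum of lines $V=V_{02}\oplus V_{24}\oplus V_*$, where $V_*$ is the space of the chain $(\EE_0,\EE_2,\EE_4)$. Exactly one of these lines is totally positive. Call it $V_+$. We claim that
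\begin{equation}\label{line-sum}
\sum_{\xi\in V_+}f(\xi+\eta)\,q^{Q(\xi)/2}=0\qquad\text{for all }\eta\in V_+^\perp.
\end{equation}
If $V_+$ is $V_{02}$ or $V_{24}$, this is \eqref{slice}. Otherwise, for $\eta_1\in V_{02}$ and $\eta_2\in V_{24}$ the maps $T_{\eta_1}$ and $T_{\eta_2}$ have degree $-1$. Let $\Xi$ be the homotopy whose only higher components are $t_1T_{\eta_1}$ and $t_2T_{\eta_2}$, with $t_1,t_2\in\C$. Then $m_4'$ is a polynomial in $t_1$ and $t_2$, in which $t_1t_2$ has coefficient $\pm m_2\circ(T_{\eta_1}\otimes T_{\eta_2})$. Since $\bc$ is strict, this map pairs to zero with $\bc$. That is \eqref{line-sum} for $\eta=\eta_1+\eta_2$.

On a line the value of $Q$ determines the vector up to sign. So \eqref{line-sum} says that $f\circ S=-f$, where $S$ is the reflection in $V_+$. Since $d=2$, equation \eqref{swap} gives $a_N(f)=-a_N(f)$.

\medskip
(iii) Take $F=\Q$ and the slopes $0,3,1,4,2$. Then $(\mu_1,\dots,\mu_4)=(3,-2,3,-2)$, and $V$ has signature $(1,2)$. The lines $V_{02}$, $V_{13}$, $V_{24}$, $V^{03}$, $V^{14}$ are spanned by
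\begin{gather*}
u_1=(2,3,0,0),\qquad u_2=(0,3,2,0),\qquad u_3=(0,0,2,3),\\
u_4=(1,1,1,2),\qquad u_5=(1,3,3,3).
\end{gather*}
We have $Q(u_4)=-4$ and $Q(u_i)=-6$ for $i\ne4$. So these lines are the spaces $V''$ of the five diagonals. The nonzero scalar products of distinct vectors are
$$u_1\cdot u_2=-18,\quad u_2\cdot u_3=12,\quad u_3\cdot u_4=u_4\cdot u_5=-6,\quad u_5\cdot u_1=-12.$$
All the numbers $2u_i\cdot u_j/Q(u_i)$ are integers. Hence the lattice $L$ spanned by the $u_i$ is preserved by the five reflections, and its indicator $f$ satisfies \eqref{parity}. In the basis $(u_5-u_4,u_2,u_5)$ of $L$ the form $Q/2$ is $x^2-3y^2-3z^2$. In particular, $L$ contains a vector of norm $2$. Since $f\ge0$ and $d$ is even, \eqref{orbit} gives $a_2(f)>0$. By Lemma \ref{real-lem} and Theorem \ref{thm1} we obtain a universal quadruple Massey product which is a nonzero modular form of weight $3/2$. \qed

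\end{document}
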